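\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathscr O}
\newcommand{\cA}{\mathscr A}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\cH}{\mathscr H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\ra}{\longrightarrow}
\DeclareMathOperator{\Tr}{Tr}

\title[Ordinary $K$-trivial varieties are not uniruled: a short proof]
{A short proof that ordinary $K$-trivial varieties are not uniruled}
\author{Claude}
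\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Patakfalvi and Zdanowicz that weakly ordinary
$K$-trivial varieties are not geometrically uniruled, including its singular version.
The global argument uses only Serre duality and the trace of a separable field extension.
The singular version is reduced to it by a local result: a normal, $F$-pure, $S_3$,
$W\cO$-rational variety with Cartier canonical divisor has canonical singularities.
\end{abstract}

\maketitle

\section{Introduction}

{\scshape The ground field $k$ is perfect of characteristic $p>0$ throughout.}
In characteristic zero, a smooth proper variety $X$ of dimension $d$ with $K_X\sim 0$
cannot be uniruled, because a dominant generically finite map
$\PP^1\times Z\dashrightarrow X$ would produce a non-zero regular $d$-form on
$\PP^1\times Z$. In characteristic $p$ the map may be inseparable, and then the
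conclusion can fail. Patakfalvi and Zdanowicz \cite{PZ21} showed that either of the
following conditions on Frobenius restores it:
\begin{itemize}
\item $X$ is \emph{weakly ordinary}, that is, Frobenius is bijective on $H^d(X,\cO_X)$;
\item $X$ is \emph{globally $F$-split}, that is, $\cO_X\to F_*\cO_X$ has an
$\cO_X$-linear retraction.
\end{itemize}
We reprove both the smooth and the singular form of their theorem.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:smooth}
{\scshape Smooth case:} Let $X$ be a smooth proper variety over $k$ which is either
weakly ordinary with $K_X\sim 0$, or globally $F$-split with $K_X\equiv 0$.
Then $X$ is not geometrically uniruled.
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:singular}
{\scshape Singular case:} Let $X$ be a normal, proper, globally $F$-split variety over
$k$ which is $S_3$ and $W\cO$-rational. If $K_X$ is Cartier and numerically trivial,
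then $X$ is not geometrically uniruled.
\end{theorem}

In \cite{PZ21} the second statement is proved for $K_X\sim 0$. The extension to
$K_X\equiv 0$ requires no extra work here. The hypotheses on the singularities enter
only through the following local result, which holds for every $d$ and every $p$.

\begin{theorem}[Theorem~\ref{thm:canonical}]\label{thm:local}
A normal, $F$-pure, $S_3$, $W\cO$-rational variety over $k$ whose canonical divisor is
Cartier has canonical singularities.
\end{theorem}

\subsection{Strategy of the proof}

Suppose for simplicity that $K_X\sim 0$, and that $X$ is uniruled. After a birational
modification $X'\to X$, there is a finite cover $Y\to X'$ with $Y$ generically a
$\PP^1$-bundle, so that $H^d(Y,\cO_Y)=0$. Two observations give a contradiction.
\begin{enumerate}
\item If $X$ has canonical singularities, then $H^d(X',\cO_{X'})=H^d(X,\cO_X)$. Hence
Frobenius is not nilpotent on this group.
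\item Let $K_s$ be the separable closure of $K=k(X')$ in $k(Y)$. For $e\gg0$, the formula
\[
a\longmapsto \Tr_{K_s/K}\big(a^{p^e}\big)
\]
defines a map $H^d(Y,\cO_Y)\to H^d(X',\cO_{X'})$ whose image contains that of $F^e$.
\end{enumerate}
This settles the smooth case, for which Lemma~\ref{lem:depth} and
Section~\ref{sec:witt} can be skipped.

For Theorem~\ref{thm:local}, we show that a class in $H^d_x(X,\cO_X)$ which dies on $X'$
is killed by a power of Frobenius. The $S_3$ condition forces $H^{d-1}_x(X,\cO_X)=0$, so
the Verschiebung $V$ is injective on $H^d_x(X,W\cO_X)$. We may therefore cancel $V$ in
the identity $p=VF$. This turns the bound on $p$-torsion provided by $W\cO$-rationality
into the required statement about $F$.

\subsection{Remarks on earlier work}

Shioda \cite{Shi74} found that the Fermat quartic surface is unirational when
$p\equiv 3\pmod 4$, and Artin's work \cite{Art74} excludes this behavior for K3 surfaces
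of finite height. The general proof in \cite{PZ21} passes to the geometric generic fiber
of the maximal rationally chain connected fibration. It follows the singularities of that
fiber by means of $p$-adic \'etale cohomology, and it relies on comparison theorems with
rigid cohomology and on finiteness of the fundamental group of rationally chain connected
varieties. None of this is needed below. We do borrow an idea from \cite[Section 4]{PZ21}:
vanishing in degree $d-1$ and injectivity of Frobenius together rule out $p$-torsion in top
Witt vector cohomology. We apply it to local cohomology, where the vanishing is automatic.

The closest earlier work is by Baudin \cite[Section 3]{Bau26}, who has already given a much
simpler proof of Theorem~\ref{thm:smooth} and extended it to quasi-$F^\infty$-split
varieties over possibly imperfect fields. He pulls Witt differential forms back along the
separable part of a cover, and moves them through the inseparable part by factoring
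Frobenius. For $F$-split varieties, forms of length one would suffice. Our
Proposition~\ref{prop:trace} rests on the same decomposition and should be regarded as a
Serre dual form of his argument; for purely inseparable covers see also
\cite[Lemma 3.1]{JLR26}. Our version merges the two steps into one formula and does not use
the Cartier operator. It also allows a twist by a line bundle, which removes the cyclic
cover used in \cite{PZ21,Bau26} when $K_X\equiv0$. Thus for smooth $X$ we streamline a known
idea. The main gain is in the singular case. There Baudin assumes klt singularities and the
existence of a resolution, so his result does not contain Theorem~\ref{thm:singular}. We know
of no earlier proof of the singular theorem other than the one in \cite{PZ21}.

Baudin, Patakfalvi, R\"osler and Zdanowicz \cite{BPRZ25} ask whether
Theorem~\ref{thm:local} holds without the $S_3$ condition. They obtain canonicity in all
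dimensions from $\FF_p$-rationality, and discuss a Cohen--Macaulay type variant. Using dlt
modifications, they also obtain it from $\QQ_p$-rationality for threefolds if $p\ne2$, and
for fourfolds if $p>5$, assuming log resolutions. Our proof does not use the minimal model
program. Its general plan, to study the action of Frobenius on the classes in local
cohomology that die on a modification, goes back to Smith \cite{Smi97}.

\section{General preliminaries}

\subsection{Notation and conventions}

Varieties are integral, separated and of finite type over $k$, and $X$ denotes a normal
variety of dimension $d\ge1$. It is \emph{geometrically uniruled} if there is a dominant
generically finite rational map $\PP^1\times Z\dashrightarrow X_{\bar k}$ over $\bar k$.
Such a map is defined over a finite extension of $k$, so in this case $k(X)$ has a finite
extension of the form $L_0(t)$, with $k\subset L_0$ and $t$ transcendental over $L_0$.
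A \emph{modification} of $X$ is a projective birational morphism $X'\to X$ with $X'$ normal.

Let $F$ be the absolute Frobenius. For a line bundle $N$, tensoring $\cO_X\to F^e_*\cO_X$
with $N$ gives a map $N\to F^e_*N^{p^e}$, and we write $F^e$ also for the induced maps on
cohomology. They are injective if $X$ is globally $F$-split. We call $X$ \emph{$F$-pure} if
it is covered by globally $F$-split open subsets.

For a closed point $x\in X$, a morphism $u\colon U\to X$ and an abelian sheaf $\cF$ on $U$,
we put
\[
H^i_x(U,\cF):=H^i_{u^{-1}(x)}(U,\cF)=H^i_x(X,Ru_*\cF).
\]
By Grothendieck's vanishing theorem, this group is zero for $i>\dim U$ \cite[\S1]{Har67}.

\subsection{Duality and canonical singularities}

Let $\omega_X^\bullet$ be the dualizing complex. Then $\omega_X=\cH^{-d}(\omega_X^\bullet)$
is the sheaf of rational $d$-forms with no poles along prime divisors. For a modification
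$\pi\colon X'\to X$ we thus have an inclusion $\pi_*\omega_{X'}\subset\omega_X$. We use two
standard forms of duality (see \cite{Har66}, and also \cite{LT81} for the second).
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $X$ is proper and $N$ is a line bundle, then $H^d(X,N)$ is dual to
$H^0(X,\omega_X\otimes N^{-1})$. The pullback $H^d(X,N)\to H^d(X',\pi^*N)$ is dual to the
inclusion $H^0(X,\pi_*\omega_{X'}\otimes N^{-1})\subset H^0(X,\omega_X\otimes N^{-1})$.
\item\label{D2} For a closed point $x\in X$, the module $H^i_x(X,\cO_X)$ is the Matlis dual
of $\cH^{-i}(\omega_X^\bullet)_x$. The pullback $H^d_x(X,\cO_X)\to H^d_x(X',\cO_{X'})$ is the
Matlis dual of the inclusion $(\pi_*\omega_{X'})_x\subset\omega_{X,x}$. In particular it is
surjective, and it is injective exactly when this inclusion is an equality.
\end{enumerate}

Suppose that $K_X$ is Cartier. Then $X$ has \emph{canonical singularities} if
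$K_{X'}-\pi^*K_X$ is effective for every modification $\pi$, or equivalently if
$\pi_*\omega_{X'}=\omega_X$ for every $\pi$. This holds when $X$ is smooth, since regular
forms pull back to regular forms.

The next lemma is a special case of a result of Schenzel \cite{Sch82}. We include a proof.

\begin{lemma}\label{lem:depth}
If $X$ is $S_3$ and $K_X$ is Cartier, then $H^{d-1}_x(X,\cO_X)=0$ for every closed point
$x\in X$.
\end{lemma}

\begin{proof}
Put $D=\omega_X^\bullet[-d]$. This complex has cohomology in non-negative degrees, and
$\cH^0(D)=\omega_X$. By \ref{D2} we must show that $\cE:=\cH^1(D)$ is zero. If not, let $y$
be a generic point of its support, and let $c=\dim\cO_{X,y}$. Normal varieties are
Cohen--Macaulay in codimension at most two, so $c\ge3$. Localize the triangle
$\omega_X\to D\to\tau_{\ge1}D$ at $y$ and take local cohomology. This gives an exact sequence
\[
H^1_y(D_y)\ra H^0_y(\cE_y)\ra H^2_y(\omega_{X,y}).
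\]
The left term is zero: $D_y[c]$ is the normalized dualizing complex of $\cO_{X,y}$, so
$R\Gamma_y(D_y)$ is concentrated in degree $c$. The right term is zero because
$\omega_{X,y}\cong\cO_{X,y}$ has depth at least three. But the middle term is
$\cE_y\neq 0$, since $\cE_y$ has finite length.
\end{proof}

\section{Local Witt vector cohomology}\label{sec:witt}

\subsection{$W\cO$-rational singularities}

The sheaf of Witt vectors $W\cO_U$ of a variety $U$ has additive endomorphisms $F$ and $V$.
They commute with pullback and satisfy $FV=VF=p$. There is an exact sequence of abelian sheaves
\begin{equation}\label{eq:V}
0\ra W\cO_U\xrightarrow{\ V\ }W\cO_U\ra\cO_U\ra0,
\end{equation}
and $F$ induces the $p$-th power map on the quotient $\cO_U$.

Following \cite{CR12}, a \emph{quasi-resolution} of $X$ is a projective, surjective,
generically finite morphism of varieties $\rho\colon T\to X$ such that $k(T)/k(X)$ is purely
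inseparable and $T$ is a topological finite quotient. The last condition says that, up to a
universal homeomorphism, $T$ is a normal variety with a smooth finite cover. We need only two
facts. First, every variety has a quasi-resolution, by de Jong's theorem \cite{dJ96}; see
\cite[Remark 4.3.2]{CR12}. Second, directly from the definition, a quasi-resolution of a
modification of $X$ is a quasi-resolution of $X$.

\begin{definition}[{\cite[\S4.4]{CR12}}]\label{def:WO}
The variety $X$ is \emph{$W\cO$-rational} if, for every quasi-resolution
$\rho\colon T\to X$, each cohomology sheaf of the cone of $W\cO_X\to R\rho_*W\cO_T$ is
annihilated by a non-zero integer.
\end{definition}

This is the definition used in \cite{PZ21}. It is written there as
$W\cO_{X,\QQ}\cong R\rho_*W\cO_{T,\QQ}$, where the subscript means that one works modulo
sheaves annihilated by a non-zero integer.

\subsection{From $W\cO$-rational to canonical}

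\begin{theorem}\label{thm:canonical}
Let $X$ be a normal, $F$-pure, $S_3$, $W\cO$-rational variety with $K_X$ Cartier.
Then $X$ has canonical singularities.
\end{theorem}

\begin{proof}
Fix a modification $\pi\colon X'\to X$ and a closed point $x\in X$. By \ref{D2}, the map
\begin{equation}\label{eq:pullback}
\pi^*\colon H^d_x(X,\cO_X)\ra H^d_x(X',\cO_{X'})
\end{equation}
is surjective, and we have to show that it is injective.

Choose a quasi-resolution $T\to X'$, and let $\rho\colon T\to X$ be the composite. For
$U\in\{X,X',T\}$, put $M_U=H^d_x(U,W\cO_U)$. The pullback maps $M_X\to M_{X'}\to M_T$ commute
with $F$ and $V$. As cohomology vanishes in degree $d+1$, the sequence \eqref{eq:V} gives an
exact sequence
\[
H^{d-1}_x(U,\cO_U)\ra M_U\xrightarrow{\ V\ }M_U\ra H^d_x(U,\cO_U)\ra0.
\]
We record four properties.
\begin{enumerate}[label=(\alph*)]
\item\label{a} $M_{X'}=\pi^*M_X+VM_{X'}$, because \eqref{eq:pullback} is surjective.
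\item\label{b} $V$ is injective on $M_X$, by Lemma~\ref{lem:depth}.
\item\label{c} $F$ is injective on $M_X/VM_X=H^d_x(X,\cO_X)$, because $X$ is $F$-pure.
\item\label{d} Some $p^m$ annihilates the kernel and the cokernel of
$\rho^*\colon M_X\to M_T$.
\end{enumerate}
To see \ref{d}, let $C$ be the cone in Definition~\ref{def:WO}. It has finitely many non-zero
cohomology sheaves, so each group $H^i_x(X,C)$ is annihilated by a non-zero integer. The
kernel of $\rho^*$ is a quotient of $H^{d-1}_x(X,C)$, and its cokernel embeds in
$H^d_x(X,C)$. Finally, integers prime to $p$ act invertibly on $M_X$ and $M_T$.

Now let $\alpha$ be in the kernel of \eqref{eq:pullback}. We claim that \emph{for every
$n\ge1$, the class $\alpha$ has a lift $s\in M_X$ with $\pi^*s\in V^nM_{X'}$.} For $n=1$ any
lift will do. If $s$ is a lift with $\pi^*s=V^ns'$, use \ref{a} to write $s'=\pi^*r+Vs''$.
Then $s-V^nr$ is a lift of $\alpha$ whose pullback is $V^{n+1}s''$. This proves the claim.

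Take such a lift for $n=2m+1$. Then $\rho^*s=V^{2m+1}w$ for some $w\in M_T$. By \ref{d} we
can write $p^mw=\rho^*u$ with $u\in M_X$. The element $p^ms-V^{2m+1}u$ lies in the kernel of
$\rho^*$, so it is annihilated by $p^m$. Hence
\[
V^{2m}F^{2m}s=p^{2m}s=V^{2m+1}(p^mu).
\]
By \ref{b} we may cancel $V^{2m}$, which gives $F^{2m}s\in VM_X$. Thus $F^{2m}\alpha=0$, and
$\alpha=0$ by \ref{c}.
\end{proof}

\section{Top cohomology of finite covers}

\begin{proposition}\label{prop:trace}
Let $g\colon Y\to X$ be a finite surjective morphism of normal proper varieties of dimension
$d$, and let $N$ be a line bundle on $X$. If
\[
F^e\colon H^d(X,N)\ra H^d\big(X,N^{p^e}\big)
\]
is non-zero for every $e\ge1$, then $H^d(Y,g^*N)\ne0$.
\end{proposition}

\begin{proof}
Let $K=k(X)$ and $L=k(Y)$, and let $K_s$ be the separable closure of $K$ in $L$. Choose
$e\geq 1$ such that $q=p^e$ satisfies $L^q\subset K_s$, and define
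\[
\tau\colon L\ra K,\qquad \tau(a)=\Tr_{K_s/K}(a^q).
\]
This map is additive, and $\tau(ca)=c^q\tau(a)$ for $c\in K$. Traces of integral elements
are integral and $X$ is normal, so $\tau$ defines an $\cO_X$-linear map
$g_*\cO_Y\to F^e_*\cO_X$.

Let $\cA\subset g_*\cO_Y$ be the integral closure of $\cO_X$ in $K_s$. The trace of an
element $a\in K_s$ is the sum of its conjugates, so $\tau(a)=\Tr_{K_s/K}(a)^q$. Hence the
left square below commutes. Tensoring it with $N$ and applying $H^d$ gives the right square.
\[
\xymatrix{
\cA \ar@{^{(}->}[r]\ar[d]_{\Tr} & g_*\cO_Y\ar[d]^{\tau} & &
H^d(X,\cA\otimes N)\ar[r]\ar[d]_{\Tr} & H^d(Y,g^*N)\ar[d]^{\tau}\\
\cO_X\ar[r]^-{F^e} & F^e_*\cO_X & &
H^d(X,N)\ar[r]^-{F^e} & H^d(X,N^q)
}
\]
Since $K_s/K$ is separable, $\Tr\colon\cA\to\cO_X$ is surjective at the generic point. Its
cokernel is therefore supported in dimension less than $d$. As $H^d(X,-)$ is right exact,
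the map $\Tr$ in the right square is surjective. So $F^e\circ\Tr$ is non-zero, and it
factors through $H^d(Y,g^*N)$.
\end{proof}

\section{Weakly ordinary and $F$-split $K$-trivial varieties}

\subsection{Finite ruled covers}

The following lemma is a standard consequence of flattening \cite{RG71}. Here is an
elementary proof.

\begin{lemma}\label{lem:model}
Let $X$ be a normal, proper, geometrically uniruled variety. Then there are a modification
$\pi\colon X'\to X$ and a finite surjective morphism $g\colon Y\to X'$, where $Y$ is a normal
variety containing a dense open subset $\PP^1\times Z$ with $Z$ smooth.
\end{lemma}

\begin{proof}
Choose a finite extension $L=L_0(t)$ of $k(X)$ with $t$ transcendental over
$L_0=k(z_1,\dots,z_r)$. For each $u\in\{t,z_1,\dots,z_r\}$, the coefficients of the minimal
polynomial $P_u$ of $u$ over $k(X)$ define a rational map from $X$ to a projective space. Let
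$X'$ be the normalized closure of the graph of the product of these maps, and let $Y$ be the
normalization of $X'$ in $L$.

Each $u$ defines a morphism $Y\to\PP^1$. Indeed, locally on $X'$ we can rescale $P_u$ so that
its coefficients are regular and generate the unit ideal. The closure of the graph of $u$ in
$Y\times\PP^1$ lies in the zero locus of the homogenization of $P_u$, which is finite over
$Y$. This closure is thus finite and birational over the normal variety $Y$, hence isomorphic
to it.

Let $\overline Z\subset(\PP^1)^r$ be the image of $(z_1,\dots,z_r)$. We obtain a proper
birational morphism $Y\to\PP^1\times\overline Z$. Over the smooth locus of $\overline Z$ the
target is normal, so there the morphism is an isomorphism outside a closed subset of the
target of codimension at least two. Such a subset does not dominate $\overline Z$. Hence any
sufficiently small dense open subset $Z\subset\overline Z$ has the required property.
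\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $X$ be a normal proper variety over $k$ such that $K_X$ is Cartier and numerically
trivial. Assume one of the following:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{case1} $X$ is smooth and weakly ordinary, and $K_X\sim0$;
\item\label{case2} $X$ is smooth and globally $F$-split;
\item\label{case3} $X$ is $S_3$, $W\cO$-rational and globally $F$-split.
\end{enumerate}
Then $X$ is not geometrically uniruled.
\end{theorem}

\begin{proof}
The variety $X$ has canonical singularities, by smoothness in cases \ref{case1} and
\ref{case2}, and by Theorem~\ref{thm:canonical} in case \ref{case3}. The group
$H^d(X,\omega_X)$ is non-zero by \ref{D1}, and for every $e$ the map
\begin{equation}\label{eq:frob}
F^e\colon H^d(X,\omega_X)\ra H^d\big(X,\omega_X^{p^e}\big)
\end{equation}
is injective. This follows from weak ordinarity and $\omega_X\cong\cO_X$ in case
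\ref{case1}, and from the splitting in the other two cases.

Suppose that $X$ is geometrically uniruled. Take $\pi\colon X'\to X$, $g\colon Y\to X'$ and
$\PP^1\times Z\subset Y$ as in Lemma~\ref{lem:model}, and put $N=\pi^*\omega_X$. Since
$\pi_*\omega_{X'}=\omega_X$, it follows from \ref{D1} that $\pi^*$ identifies
\eqref{eq:frob} with $F^e\colon H^d(X',N)\to H^d(X',N^{p^e})$. This map is therefore non-zero
for every $e$, and Proposition~\ref{prop:trace} gives $H^d(Y,g^*N)\ne0$. By \ref{D1} again,
the torsion-free sheaf $\omega_Y\otimes g^*N^{-1}$ has a non-zero section.

However, $K_X\equiv0$, so this sheaf has degree $-2$ on $\PP^1\times\{z\}$ for every closed
point $z\in Z$. The section thus vanishes on all these curves, whose union is dense in $Y$.
This is a contradiction.
\end{proof}

We end with two comments on the hypotheses.

\begin{remark}
The proof applies verbatim to any normal, proper, globally $F$-split variety with canonical
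singularities and with $K_X$ Cartier and numerically trivial. No resolution of singularities
is required. Some condition on the singularities is necessary: the last example of
\cite[Section 5]{PZ21} is a normal, globally $F$-split rational surface with trivial canonical
divisor, obtained by contracting an ordinary elliptic curve.
\end{remark}

\begin{remark}
In Theorem~\ref{thm:canonical}, the $S_3$ condition is used only for \ref{b}, and $F$-purity
only for \ref{c}. The latter cannot be omitted, as a cone over a supersingular K3 surface
shows; see the introduction of \cite{BPRZ25}.
\end{remark}

\begin{thebibliography}{BPRZ25}

\bibitem[Art74]{Art74}
M.~Artin, \emph{Supersingular $K3$ surfaces},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 543--567.

\bibitem[Bau26]{Bau26}
J.~Baudin, \emph{On the global and local geometry of quasi-$F$-split varieties with trivial
canonical bundle}, arXiv:2607.20272 (2026).

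\bibitem[BPRZ25]{BPRZ25}
J.~Baudin, Zs.~Patakfalvi, L.~R\"osler and M.~Zdanowicz,
\emph{On Gorenstein $\QQ_p$-rational threefold and fourfold singularities},
arXiv:2506.15491 (2025).

\bibitem[CR12]{CR12}
A.~Chatzistamatiou and K.~R\"ulling,
\emph{Hodge--Witt cohomology and Witt-rational singularities},
Doc. Math. \textbf{17} (2012), 663--781.

\bibitem[dJ96]{dJ96}
A.~J. de~Jong, \emph{Smoothness, semi-stability and alterations},
Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[Har66]{Har66}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[Har67]{Har67}
R.~Hartshorne, \emph{Local cohomology (a seminar given by A.~Grothendieck)},
Lecture Notes in Math. \textbf{41}, Springer, 1967.

\bibitem[JLR26]{JLR26}
E.~Jovinelly, B.~Lehmann and E.~Riedl,
\emph{Globally $F$-regular varieties are rationally chain connected},
arXiv:2611.25068 (2026).

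\bibitem[LT81]{LT81}
J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings and a theorem of
Brian\c{c}on--Skoda about integral closures of ideals},
Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem[PZ21]{PZ21}
Zs.~Patakfalvi and M.~Zdanowicz,
\emph{Ordinary varieties with trivial canonical bundle are not uniruled},
Math. Ann. \textbf{380} (2021), 1767--1799. Section numbers refer to arXiv:2006.04692.

\bibitem[RG71]{RG71}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e},
Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Sch82]{Sch82}
P.~Schenzel, \emph{Dualisierende Komplexe in der lokalen Algebra und Buchsbaum-Ringe},
Lecture Notes in Math. \textbf{907}, Springer, 1982.

\bibitem[Shi74]{Shi74}
T.~Shioda, \emph{An example of unirational surfaces in characteristic $p$},
Math. Ann. \textbf{211} (1974), 233--236.

\bibitem[Smi97]{Smi97}
K.~E. Smith, \emph{$F$-rational rings have rational singularities},
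Amer. J. Math. \textbf{119} (1997), 159--180.

\end{thebibliography}

\end{document}
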